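# A short proof of the Hamilton cover theorem for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draganić and Krivelevich recently completed the proof that, throughout the natural range of $p$, the edges of $G(n,p)$ can with high probability be covered by $\lceil\Delta/2\rceil$ Hamilton cycles. That proof is spread over three papers and four ranges of $p$. We give a short proof of the whole theorem. One argument, using only textbook tools, works from the sharp Hamiltonicity threshold up to any constant $p<1$. For $p\to1$ we use, as they do, the Kühn–Osthus decomposition theorem for dense regular graphs.

## 1. Introduction

At least $\lceil\Delta(G)/2\rceil$ Hamilton cycles are needed to cover the edges of a graph $G$. In random graphs this bound is attained with high probability (whp).

**Theorem** (Draganić–Krivelevich [6]). *Let $\omega(n)\to\infty$ and*
$$\frac{\log n+\log\log n+\omega(n)}{n}\le p\le 1-\frac{\omega(n)}{n^2}.$$
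*Then whp the edges of $G\sim G(n,p)$ can be covered by $\lceil\Delta(G)/2\rceil$ Hamilton cycles of $G$.*

### Previous work

Glebov, Krivelevich and Szabó [9] introduced the problem and solved it asymptotically for $p\ge n^{-1+\varepsilon}$. The only earlier proof of the full theorem that we know has four parts.

| Range of $p$ | Source | Main outside results used |
|---|---|---|
| threshold to $C\log n/n$ | Draganić, Krivelevich [6] | asymptotic linear arboricity [1], the extendability method [15], Hamilton-connectedness of expanders [7] |
| $C\log n/n$ to $n^{-2/3}$ | Draganić, Glock, Munhá Correia, Sudakov [5] | optimal Hamilton packings [11, 12], and tools similar to those above |
| $\log^{117}n/n$ to $1-n^{-1/8}$ | Hefetz, Kühn, Lapinskas, Osthus [10] | Hamilton packings in pseudorandom graphs [11] |
| above $1-n^{-1/8}$ | Draganić, Krivelevich [6] | Hamilton decompositions of dense regular graphs [13] |

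### What is new

We give one elementary proof for all $p$ bounded away from $1$. It uses none of the results in the table. Beyond elementary probability, it needs only Chernoff's bounds, the symmetric local lemma, Euler tours, Hall's theorem and the Birkhoff–von Neumann theorem.

The idea is to work with small reservoirs. Put $d=np$ and $\sigma=\sqrt{d\log n}$. Very few vertices have degree within $o(\sigma)$ of the maximum. At every other vertex we can afford to waste $o(\sigma)$ of our $\lceil\Delta/2\rceil$ colours. Two facts make this slack sufficient.

* A graph of maximum degree $O(d)$ can be split into linear forests with only $o(\sigma)$ wasted colours, even if each vertex forbids a few colours (Lemma 2).
* Pósa rotations extend a linear forest to a Hamilton cycle once the forest avoids a well-distributed *reservoir* of slightly more than $n/\sqrt d$ vertices (Lemma 3). Such reservoirs cost each vertex only slightly more than $\sqrt d$ forbidden colours.

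So we colour the edges near vertices of extreme degree directly, colour the rest by Lemma 2, and extend each colour class by Lemma 3.

For $p\to1$ we follow the argument of [6], and check that it works whenever $1-p=o(1)$. We give this part in full but claim no new idea in it.

### Sources of ideas

The plan of extending linear forests through reservoirs, with high-degree vertices treated separately, is from [5]. Forcing paths through low-degree vertices is as in [6]. Lemma 1 is a weighted form of a bound of Feige, Ravi and Singh [8]. Removing random linear forests one after another follows Christoph, Draganić, Girão, Hurley, Michel and Müyesser [4]. Lemma 3 combines Pósa's rotations [16] with the union bound for boosters of sparse subgraphs, as in Lee and Sudakov [14]. Rotations that preserve a matching appear, for example, in [3]. Everything we need from these sources is proved below.

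### Conventions

Logarithms are natural, and $n$ is large in all statements about random graphs. A *linear forest* is a graph whose components are paths, possibly single vertices. It *touches* the vertices at which it has positive degree.

For a binomial variable $X$ with mean $\nu$, Chernoff's bounds state that
$$\Pr(|X-\nu|\ge x)\le 2\exp\Big(-\frac{x^2}{2\nu+2x/3}\Big),$$
and that $e^{-\nu}(e\nu/x)^x$ bounds $\Pr(X\ge x)$ for $x\ge\nu$ and $\Pr(X\le x)$ for $0<x\le\nu$.

The local lemma [2] states that events of probability at most $\rho$, each mutually independent of all but $D$ others, can all be avoided if $e\rho(D+1)\le1$.

We use the Birkhoff–von Neumann theorem in the following form. If nonnegative edge weights in a bipartite graph sum to at most $1$ at each vertex, then some random matching contains each edge with probability equal to its weight.

## 2. Splitting a graph into linear forests

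**Lemma 1.** *Let $\mu>0$, and let $D$ be a digraph without loops or parallel arcs (opposite arcs are allowed). Give its arcs weights $x_e\in[0,\mu]$, with total weight at most $1$ leaving each vertex and at most $1$ entering each vertex. Then there is a random union $F$ of vertex-disjoint directed paths such that, for every arc $e$,*
$$\Pr(e\in F)\ge(1-8\sqrt\mu)\,x_e .$$

*Proof.* This is trivial for $\mu\ge1/64$. It therefore suffices to deduce the statement for $\mu<1/64$ from the statement for $2\mu$.

Colour the vertices red or blue, independently and uniformly. Call an arc *mixed* if its ends have different colours. Let $\mathrm{out}(u)$ and $\mathrm{in}(u)$ be the sums of $2x_f$ over the mixed arcs $f$ leaving and entering $u$, respectively. Give each mixed arc $e=uv$ the weight
$$y_e=\frac{2x_e}{\max\{1,\mathrm{out}(u),\mathrm{in}(v)\}}\le 2\mu .$$
The total $y$-weight leaving or entering any vertex is at most $1$.

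Condition on $u$ and $v$ having given, different colours. Then $\mathrm{out}(u)-1\le\sum_f\pm x_f$, where $f$ runs over the arcs leaving $u$ and has sign $+$ when it is mixed. The signs for $f\ne e$ are independent and uniform, so this sum has second moment $\sum_f x_f^2\le\mu$. Hence $\mathbb E(\mathrm{out}(u)-1)_+\le\sqrt\mu$, and similarly for $\mathrm{in}(v)$. Since $1/\max\{1,a,b\}\ge1-(a-1)_+-(b-1)_+$, we get
$$\mathbb E[y_e\mid e\text{ is mixed}]\ge 2x_e(1-2\sqrt\mu).$$

Given the colouring, choose a random matching $M$ of red-to-blue arcs that contains each such arc $e$ with probability $y_e$. Now keep only the blue-to-red arcs, identify the two ends of each arc of $M$, and delete loops. Each new vertex gets its outgoing arcs from at most one blue vertex, and its incoming arcs from at most one red vertex. So the new digraph, with weights $y$, satisfies the hypothesis for $2\mu$. Let $F'$ be the resulting random union of paths. After undoing the identifications, $F=M\cup F'$ is a union of vertex-disjoint directed paths.

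A blue-to-red arc $e$ becomes a loop only if its reverse is in $M$, which has probability at most $2\mu$. Given the colouring, it therefore lies in $F$ with probability at least $y_e-(2\mu+8\sqrt{2\mu})\,2x_e$. An arc is mixed with probability $1/2$ and blue-to-red with probability $1/4$. Thus
$$\Pr(e\in F)\ge x_e\big(1-2\sqrt\mu-\mu-4\sqrt{2\mu}\big)\ge x_e(1-8\sqrt\mu),$$
because $2+\frac18+4\sqrt2<8$. ∎

**Lemma 2.** *Let $n\ge2$, $r$ and $s$ be positive integers, let $\theta\ge1$, and put $K=\exp(4e^\theta)$. Assume that*
$$\theta s\ge 2\log n+16K\sqrt r .$$
*Let $H$ be a graph with at most $n$ vertices and $\Delta(H)\le2r$, in which each vertex forbids at most $f=s/(9e^\theta)$ colours. Then $E(H)$ can be coloured with the colours $1,\dots,r+7s$ so that every colour class is a linear forest and no edge has a colour forbidden by one of its ends.*

*Proof.* **Step 1: $r$ forests cover almost everything.** Orient $H$ so that all in-degrees and out-degrees are at most $r$. To do this, join the odd-degree vertices to a new vertex and follow Euler tours. Call the resulting digraph $D_r$.

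For $j=r,r-1,\dots,1$, suppose that $D_j$ has in-degrees and out-degrees at most $j$. Remove from it a random forest $F_j$ given by Lemma 1 with $x_e=\mu=1/j$. Then every vertex whose out-degree is still $j$ selects a uniformly random outgoing arc. Every vertex whose in-degree is still $j$ selects a uniformly random incoming arc. The selections are independent. *Discard* the selected arcs to obtain $D_{j-1}$. At the end, $D_0$ has no arcs.

A vertex of out-degree $j$ in $D_j$ has an outgoing arc in $F_j$ with probability at least $1-8/\sqrt j$, and likewise for in-degrees. So each possible selection takes place with probability at most $8/\sqrt j$.

Fix a vertex $v$, and let $Z_j$ count the selections in round $j$ that pick an arc at $v$. Given the earlier rounds and $F_j$, this is a sum of independent indicators. Let $\nu_j$ be its conditional mean. The two possible selections by $v$ each contribute $1$ to $\nu_j$ if they take place. At most $2j$ possible selections by neighbours each contribute $1/j$. Therefore $\nu_j\le4$ and $\mathbb E[\nu_j\mid\text{earlier rounds}]\le32/\sqrt j$.

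By convexity, $\exp(e^\theta\nu_j)\le1+K\nu_j/4$. It follows that
$$\mathbb E[e^{\theta Z_j}\mid\text{earlier rounds}]\le 1+8K/\sqrt j .$$
Since $\sum_{j\le r}j^{-1/2}\le2\sqrt r$, Markov's inequality gives
$$\Pr\Big(\sum_jZ_j\ge s\Big)\le e^{16K\sqrt r-\theta s}\le n^{-2}.$$
Fix an outcome in which fewer than $s$ edges are discarded at every vertex.

**Step 2: name the colours at random.** Give $F_j$ the colour $\pi(j)$, where $\pi$ is a uniformly random permutation of $\{1,\dots,r\}$. Fix $v$, and let $A_j$ be the set of colours forbidden by $v$ or by a neighbour of $v$ in $F_j$. Then $|A_j|\le3f$. The probability that $\pi(j)\in A_j$ for at least $s$ values of $j$ is zero if $s>r$, and otherwise is at most
$$\binom rs\frac{(3f)^s}{r(r-1)\cdots(r-s+1)}\le\Big(\frac{3ef}{s}\Big)^s\le e^{-\theta s}\le n^{-2}.$$
Fix $\pi$ for which this happens at no vertex. Discard all edges whose colour is forbidden by one of their ends. This discards fewer than $2s$ further edges at each vertex.

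**Step 3: colour the discarded edges.** They form a graph of maximum degree less than $3s$. Colour it properly and greedily with the $7s$ unused colours, avoiding forbidden ones. For each edge, fewer than $6s+2f<7s$ colours are unavailable. ∎

## 3. Extending a linear forest to a Hamilton cycle

**Lemma 3.** *Let $d=np\ge\log n$ and $w=n/\sqrt d$. Whp $G\sim G(n,p)$ has the following property. Let $F$ be a spanning linear forest of $G$, and let $R$ be a set of at least $w(\log n)^{1/3}$ isolated vertices of $F$. If every vertex of degree at most $1$ in $F$ has at least $200\sqrt d$ neighbours of $G$ in $R$, then $F$ is contained in a Hamilton cycle of $G$.*

We will shrink the paths of $F$ to the edges of a matching and rotate only at vertices of $R$. Such rotations never break the matching.

*Proof.* A *frame* is a triple $(R,U,M)$ in which $R\subseteq U\subseteq V(G)$,
$$m:=|R|\ge w(\log n)^{1/3},\qquad |U\setminus R|\le10w,$$
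and $M$ is a set of disjoint pairs in $U\setminus R$. Note that $|U|\le2m$. The number of frames is at most $3^nn^{10w}=\exp(O(n\sqrt{\log n}))$.

Given a frame and a graph $\Gamma$ on $U$, call a path or cycle in $\Gamma\cup M$ *admissible* if it contains as an edge every pair of $M$ that it meets. Put $\lambda(\Gamma)=|U|+1$ if an admissible cycle spans $U$. Otherwise let $\lambda(\Gamma)$ be the largest number of vertices in an admissible path. A pair $e\subseteq U$ is a *booster* for $\Gamma$ if $\lambda(\Gamma+e)>\lambda(\Gamma)$.

**Three union bounds.** Write $G=G_0\cup G_1$, where $G_0,G_1$ are independent copies of $G(n,p')$ and $(1-p')^2=1-p$. Then $p/2\le p'\le p$. Whp the following hold.

* **(a)** $G_0$ has an edge between any two disjoint sets of size at least $2w$.
* **(b)** Every set of $j\le6w$ vertices spans at most $20j\sqrt d$ edges of $G$.
* **(c)** For every frame and every set $E$ of at most $500m\sqrt d$ edges of $G_1[U]$, if $G_0[U]\cup E$ has at least $m^2/32$ boosters, then one of them is an edge of $G_1$.

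Since $w^2p=n$, (a) fails with probability at most $4^ne^{-2n}$. By Chernoff's bound, (b) fails with probability at most
$$\sum_{1\le j\le6w}\Big[\frac{en}{j}\Big(\frac{j}{12w}\Big)^{20\sqrt d}\Big]^j\le\sum_{j\ge1}\Big[\sqrt d\;2^{-20\sqrt d}\Big]^j=o(1).$$

For (c), fix $G_0$ and a frame. Put $Q=m^2p\ge n(\log n)^{2/3}$ and $\varepsilon=500(\log n)^{-1/3}$. Then $500m\sqrt d=500(w/m)Q\le\varepsilon Q$. The boosters of $G_0[U]\cup E$ are determined by $E$ and lie outside $E$. So the failure probability for this frame is at most
$$\sum_{i\le\varepsilon Q}\binom{2m^2}{i}p^i\,e^{-Q/64}\le(2e/\varepsilon)^{\varepsilon Q}e^{-Q/64}\le e^{-Q/100}.$$
The sum over all frames is $o(1)$. From now on assume (a)–(c).

**Reduction to a frame.** Given $F$ and $R$, add edges of $G-R$ to $F$ for as long as it remains a linear forest. Choosing one end from each component of $F-R$ now gives an independent set. By (a), there are at most $5w$ such components.

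Let $U$ be the set of vertices of degree at most $1$ in $F$. Let $M$ pair the two ends of each nontrivial path of $F$. Then $(R,U,M)$ is a frame. It suffices to find an admissible cycle in $G[U]\cup M$ that spans $U$, since we can then replace the pairs of $M$ by their paths.

For each $v\in U$ choose $\lceil200\sqrt d\rceil$ edges of $G$ from $v$ to $R$. Let $\Gamma_0$ be the union of $G_0[U]$ and these edges.

**Claim.** *If $\Gamma_0\subseteq\Gamma\subseteq G[U]$ and $\lambda(\Gamma)\le|U|$, then $\Gamma$ has at least $m^2/32$ boosters.*

Given the claim, start from $\Gamma_0$ and use (c) to add boosters from $G_1$ one at a time. After at most $|U|$ steps, $\lambda=|U|+1$. Throughout, the number of edges outside $G_0[U]$ is at most $2m\lceil200\sqrt d\rceil+2m\le500m\sqrt d$, so (c) applies. It remains to prove the claim.

**Expansion.** We first show:

> $(*)$ Let $\emptyset\ne X\subseteq Y\subseteq U$ with $|Y|\le3|X|$. If $Y$ contains every vertex of $R$ that has a $\Gamma$-neighbour in $X$, then $|X|\ge m/4$.

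Indeed, $Y$ spans at least $100\sqrt d\,|X|>20\sqrt d\,|Y|$ edges. By (b), $|Y|>6w$, so $|X|>2w$. There is no edge of $G_0$ between $X$ and $R\setminus Y$, so $|R\setminus Y|<2w$ by (a). Hence $3|X|\ge m-2w\ge3m/4$.

**Rotation.** Consider any longest admissible path, with last vertex $x$, and a $\Gamma$-neighbour $y\in R$ of $x$. No pair of $M$ contains $y$, so $y$ lies on the path by maximality. Let $y^+$ be its successor. Replacing $yy^+$ by $xy$ gives an admissible path with the same vertex set, the same first vertex, and last vertex $y^+$. Call this a *rotation*. (If $y^+=x$, nothing changes.)

Fix a longest admissible path $P$. Let $X$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations. Let $Y$ consist of $X$ and its neighbours along $P$, so that $|Y|\le3|X|$.

Suppose that one of these paths, $P'$, ends at $x$, and that $x$ has a $\Gamma$-neighbour $y\in R\setminus Y$. Every edge deleted by a rotation has an end in $X$, so the edges of $P$ at $y$ were never deleted. Thus $y$ has the same neighbours on $P'$ as on $P$. But its successor on $P'$ lies in $X$, so $y\in Y$, a contradiction. By $(*)$, $|X|\ge m/4$.

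For each $x\in X$, reverse a path ending at $x$ and repeat the argument. This gives at least $m^2/32$ pairs $xz$ that are the ends of an admissible path with vertex set $V(P)$.

**Each such pair is a booster.** Adding $xz$ creates an admissible cycle $C$ on $V(P)$. If $V(P)=U$, we are done. Otherwise $\Gamma$ has an edge $uv$ with $u\in V(P)$ and $v\notin V(P)$. Indeed, if it had none, then $(*)$ with both sets equal to $U\setminus V(P)$ would give $|U\setminus V(P)|\ge m/4$. Since also $|V(P)|\ge m/4$, this would contradict (a).

Delete an edge of $C$ at $u$ that is not in $M$. Append $uv$, and then the pair of $M$ at $v$ if there is one. That pair avoids $C$ because $C$ is admissible. We obtain an admissible path longer than $P$, which proves the claim. ∎

## 4. Degrees

Let $X\sim\mathrm{Bin}(n-1,p)$, the distribution of a vertex degree.

**Lemma 4.** *Let $0<p<1$ and let $A=A(n)$ be a set of integers. If $n\Pr(X\in A)\to\infty$, then whp some vertex of $G(n,p)$ has its degree in $A$.*

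*Proof.* Let $I_v$ be the indicator of $\deg(v)\in A$, with mean $\rho$. The variables $\chi_e=(\mathbf 1_{e\in G}-p)/\sqrt{p(1-p)}$ are orthonormal. By symmetry, $a=\mathbb E[I_u\chi_{uv}]$ does not depend on $u,v$. Bessel's inequality gives $(n-1)a^2\le\rho$.

Given $\chi_{uv}$, the variables $I_u$ and $I_v$ are independent, each with mean $\rho+a\chi_{uv}$. So their covariance is $a^2$. Hence $\sum_vI_v$ has mean $n\rho$ and variance at most $2n\rho$, and Chebyshev's inequality applies. ∎

For the rest of this section and in Section 5, assume that $p$ is as in the Theorem and that $p\le1-\gamma$ for a constant $\gamma>0$. Put
$$d=np,\quad \sigma=\sqrt{d\log n},\quad \theta=\log\log\log\log n,\quad s=\lceil3\sigma/\theta\rceil,\quad k=\lceil\Delta(G)/2\rceil .$$
Thus $\log n\le\sigma\le d$ and $s=o(\sigma)$.

Let $T$ be the largest integer with $\Pr(X\ge T)\ge(\log n)/n$. By Chebyshev's inequality, $T\ge(1-o(1))d$. Call a vertex *large* if its degree is at least $T-14s$, *small* if its degree is at most $d/\theta$, and *exceptional* if it is large or small.

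**Lemma 5.** *Whp the following hold.*

1. *$\delta(G)\ge2$ and $T\le\Delta(G)\le4d$. At most $n^{0.01}$ vertices are exceptional.*
2. *If $d\le n^{0.1}$, then any two exceptional vertices are at distance at least $7$, and no exceptional vertex lies on a cycle of length $3$ or $4$.*
3. *If $d\ge1.5\log n$, there are no small vertices. In all cases, every neighbour of a small vertex has degree at most $k$.*

*Proof.* The lower bound on $p$ gives $n\Pr(X\le1)=o(1)$. Chernoff's bound gives $\Pr(X\ge d+3\sigma)\le n^{-2}$. Together with Lemma 4, these give the bounds on $\delta(G)$ and $\Delta(G)$.

Write $b_i=\Pr(X=i)$. For $1\le i\le d+4\sigma$,
$$\frac{b_{i-1}}{b_i}=1+\frac{i-d}{(n-i)p}\le1+O(\sigma/d).$$
Compare $b_i$ with $b_{i+15s+1}$ for $T-15s\le i<d+3\sigma$. As $s\sigma/d=o(\log n)$, we obtain
$$\Pr(X\ge T-15s)\le n^{-2}+e^{O(s\sigma/d)}\Pr(X\ge T+1)\le n^{-1+o(1)}.$$
Chernoff's bound also gives
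$$\Pr(X\le2d/\theta)\le e^{-(1-o(1))d}\le n^{-1+o(1)}.\tag{1}$$
So a given vertex is exceptional with probability at most $n^{-1+o(1)}$, even after conditioning on the presence or absence of up to ten edges. Markov's inequality completes part 1.

The degrees of $u$ and $v$ are independent once we condition on whether $uv$ is an edge. Hence the expected number of paths of length $1$ to $6$ with both ends exceptional is at most $nd^6n^{-2+o(1)}$. The expected number of cycles of length $3$ or $4$ through an exceptional vertex is at most $d^4n^{-1+o(1)}$. Both are $o(1)$ for $d\le n^{0.1}$, which proves part 2.

If $d\ge1.5\log n$, part 3 follows from (1). Otherwise Stirling's formula gives
$$b_{\lceil2.2d\rceil}=\exp\big(-(2.2\log2.2-1.2+o(1))d\big)\ge n^{-0.9}.$$
So $T\ge2.2d$, and whp $k\ge1.1d$. The expected number of edges joining a small vertex to a vertex of degree above $1.1d$ is at most $nd\cdot n^{-1+o(1)}e^{-\Omega(d)}=o(1)$. ∎

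## 5. Proof of the Theorem for $p\le1-\gamma$

Fix $G$ with the properties in Lemmas 3 and 5. Note that $d/3\le k\le2d+1$.

**Lemma 6.** *There are a vertex set $W$ containing all exceptional vertices, and linear forests $P_1,\dots,P_k$ whose union consists of the edges meeting $W$, such that:*

1. *every small vertex has degree $2$ in every $P_c$;*
2. *every vertex outside $W$ is touched by at most $\sqrt d$ of the forests;*
3. *each $P_c$ touches at most $\sqrt d$ neighbours of any vertex of $G$.*

*Proof.* **Case $d\le n^{0.1}$.** For each small vertex $v$ choose two neighbours $x_v,y_v$. Let $W$ consist of the exceptional vertices and these chosen neighbours.

For large $v$, let $S_v$ be the star of edges at $v$. For small $v$, let $S_v$ consist of the edges meeting $\{v,x_v,y_v\}$. By Lemma 5(2), the graphs $S_v$ are vertex-disjoint trees, and no vertex has neighbours in two of them.

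Use the colours $1,\dots,k$. If $v$ is large, colour its edges using each colour at most twice. If $v$ is small, then at each of $v,x_v,y_v$ give distinct colours to the edges other than $vx_v$ and $vy_v$. This is possible by Lemma 5(3).

Let $P_c$ consist of the edges of colour $c$ and, for each small $v$,

* the edge $vx_v$, and
* the edge $vy_v$ if no edge at $v$ has colour $c$.

The edge $vy_v$ is used at least once, since $\deg(v)<k$. Each $P_c$ is acyclic with maximum degree at most $2$, and has degree $2$ at small vertices. It touches at most six vertices of each $S_v$. A vertex outside $W$ is touched by at most one $P_c$. This gives all three properties.

**Case $d>n^{0.1}$.** There are no small vertices. Let $W$ be the set of large vertices, and put $\beta=|W|\le n^{0.01}$. Give the edges inside $W$ distinct colours, which is possible as $\beta^2<k$.

Process the vertices $v\in W$ in turn. Give $v$ two *slots* of each colour, and let each edge from $v$ to $W$ occupy a slot of its colour. At least $4\beta$ slots remain free. Since $\deg(v)\le2k$, there are also at least as many free slots as uncoloured edges at $v$.

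An uncoloured edge $vu$ may take a free slot of colour $c$ unless $u$ already meets an edge of colour $c$. Each edge is barred from at most $2\beta$ slots, since $u$ meets at most $\beta$ coloured edges. Each slot is barred to at most $2\beta$ edges, since a colour class has at most $2\beta$ edges. Thus every edge can use at least $2\beta$ free slots, and any set of more than $2\beta$ edges can use all free slots between them. By Hall's theorem the edges can be assigned distinct slots. Colour them accordingly.

Let $P_c$ be the final class of colour $c$. It has degree at most $2$ on $W$, degree at most $1$ outside $W$, and at most one edge inside $W$. So it is a linear forest. It touches at most $3\beta\le\sqrt d$ vertices, and a vertex outside $W$ is touched by at most $\beta$ forests. ∎

**Reservoirs.** Put $t=\lfloor\sqrt d/(\log n)^{0.4}\rfloor$ and $a=\sqrt d\,(\log n)^{0.4}/\theta$. Assign the vertices independently and uniformly to parts $V_1,\dots,V_t$. A vertex that is not small has, in expectation, at least $d/(\theta t)\ge a$ neighbours in each part. The probability that it has fewer than $a/2$ in some part is at most $te^{-\Omega(a)}\le e^{-\sqrt d}$.

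Each of these events is mutually independent of all but $\Delta(G)^2\le16d^2$ others. By the local lemma we can fix a partition for which none occurs. Read the indices of the parts modulo $t$, so that $V_c$ is defined for every colour $c\in\{1,\dots,k\}$.

**Colouring the remaining edges.** Let $H=G-W$ and $r=k-7s$. Then $0<r\le2d$ and $\Delta(H)\le T-14s\le2r$. Let a vertex $v$ of $H$ forbid the colour $c$ if $P_c$ touches $v$ or if $v\in V_c$. The number of colours it forbids is at most
$$\sqrt d+\lceil k/t\rceil=O\big(\sqrt d\,(\log n)^{0.4}\big),$$
which is less than $s/(9e^\theta)=\sqrt d\,(\log n)^{1/2-o(1)}$. Also $K=\exp(4e^\theta)=(\log\log n)^4$, so
$$\theta s\ge3\sigma\ge2\log n+16K\sqrt r .$$
Lemma 2 therefore splits $H$ into $r+7s=k$ linear forests $L_1,\dots,L_k$, where $L_c$ touches no vertex that forbids $c$.

**Extension.** No vertex is touched by both $P_c$ and $L_c$. Hence $F_c=P_c\cup L_c$, viewed as a spanning subgraph, is a linear forest. The forests $F_1,\dots,F_k$ cover $E(G)$.

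Let $R_c$ be the set of vertices of $V_c$ not touched by $P_c$. These are isolated in $F_c$. By Lemma 6(3), every vertex that is not small has at least
$$a/2-\sqrt d\ge a/3\ge200\sqrt d$$
neighbours in $R_c$. By Lemma 6(1), this includes every vertex of degree at most $1$ in $F_c$. At least $n/2$ vertices are not small, and $\Delta(G)\le4d$. Counting edges therefore gives
$$|R_c|\ge\frac{(n/2)(a/3)}{4d}\ge\frac{n}{\sqrt d}(\log n)^{1/3}.$$
By Lemma 3, each $F_c$ lies in a Hamilton cycle of $G$. These $k$ cycles cover $E(G)$. ∎

## 6. Proof of the Theorem for $p\to1$

This section follows [6, Section 5]. It uses the following result, our only input from beyond the textbooks.

**Decomposition theorem** (Kühn–Osthus [13]). *For every $\eta>0$ and all sufficiently large $n$, every $n$-vertex regular graph of even degree at least $(1/2+\eta)n$ decomposes into Hamilton cycles.*

Let $q=1-p\to0$ with $qn^2\to\infty$. Let $H\sim G(n,q)$ be the complement of $G$, and put $\nu=(n-1)q$ and $k=\lceil\Delta(G)/2\rceil$. Define
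$$g(v)=2k-\deg_G(v)=\deg_H(v)-\delta(H)+\xi,$$
where $\xi=2k-\Delta(G)\in\{0,1\}$. Let $g^*=\max_vg(v)$ and $S=\sum_vg(v)$. The number $S=2kn-2e(G)$ is even.

**Estimates.** We claim that whp
$$\Delta(H)=o(n),\qquad S\to\infty,\qquad(\Delta(H)+1)\,g^*=o(S).\tag{2}$$

First suppose that $\nu\le\frac12\log n$. Then $(1-q)^{n-1}\ge n^{-0.6}$, so whp $\delta(H)=0$ by Lemma 4. Hence whp $S\ge2e(H)\ge n\nu/2\to\infty$. If $\nu\le n^{-1/2}$, then whp $\Delta(H)\le2$, because $n\nu^3\to0$. Otherwise $n\nu\ge\sqrt n$, and whp $\Delta(H)=O(\log n)$. Since $g^*\le\Delta(H)+1$, (2) follows.

Now suppose that $\nu>\frac12\log n$, and put $\tau=\sqrt{\nu\log n}\le\sqrt2\,\nu$. By Chernoff's bound, whp all degrees of $H$ are within $6\tau$ of $\nu$. So $\Delta(H)=O(\nu)=o(n)$ and $g^*=O(\tau)$. Stirling's formula and $\log x\le x-1$ give the standard estimate
$$\Pr(\deg_H(v)=j)\ge\frac1{\sqrt{2n}}\exp\Big(-\frac{(j-\nu)^2}{\nu(1-q)}\Big)\qquad(0<j<n-1).$$
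For $j=\lfloor\nu-\tau/10\rfloor$ this is at least $n^{-0.6}$. By Lemma 4, whp $\delta(H)\le\nu-\tau/10$. The average degree of $H$ has variance at most $2q$, so whp it is at least $\nu-1$. Thus $S=\Omega(n\tau)$, and (2) follows again.

**Choosing the repeated edges.** Make $g(v)$ copies of each vertex $v$, and join two copies if their originals are adjacent in $G$. This graph has $S$ vertices and minimum degree at least $S-(\Delta(H)+1)g^*\ge S/2$. By Dirac's theorem it has a Hamilton cycle, and hence a perfect matching.

The matching defines a multigraph with degrees $g(v)$, all of whose edges are edges of $G$. Greedy edge-colouring splits this multigraph into matchings $M_1,\dots,M_\ell$, where $\ell\le2g^*=o(n)$.

**Removing $\ell$ cycles.** Start with $J=G$. For $i=1,\dots,\ell$, choose a Hamilton cycle $C_i$ of $J\cup M_i$ that contains $M_i$, and delete the edges of $C_i\setminus M_i$ from $J$. Throughout, $\delta(J)\ge\delta(G)-2\ell=n-o(n)$.

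To see that $C_i$ exists, consider cyclic orders of the vertices in which every pair of $M_i$ is consecutive. Write $x^+$ for the successor of $x$. Choose such an order with the fewest pairs $xx^+$ outside $J\cup M_i$, and suppose that $uu^+$ is one of these pairs. All but at most $n/2+o(n)$ vertices $x$ satisfy
$$xx^+\notin M_i,\qquad ux\in J,\qquad u^+x^+\in J.$$
For any such $x$, reversing the segment from $u^+$ to $x$ gives a better order, a contradiction.

At the end, every vertex $v$ has degree $\deg_G(v)-2\ell+g(v)=2(k-\ell)=n-o(n)$ in $J$. By the decomposition theorem, $J$ splits into $k-\ell$ Hamilton cycles. Together with $C_1,\dots,C_\ell$, these are $k$ Hamilton cycles of $G$ covering $E(G)$. ∎

**Combining the two cases.** If the Theorem failed for some $p(n)$, there would be a subsequence along which the failure probability is bounded away from $0$ and $p(n)$ converges. Section 5 excludes a limit below $1$, and this section excludes the limit $1$. This completes the proof of the Theorem. ∎
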